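# Existence and limits of stable chaos in the random multiplier model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite perturbation can invade a lattice in which all infinitesimal perturbations decay. The stochastic model introduced by Ginelli, Livi and Politi to describe this "stable chaos" has been studied through simulations, closure approximations and coarse graining. Here it is treated rigorously, in every dimension. We prove that, if the Lyapunov exponent is negative, the survival of a localized perturbation already implies ballistic spreading and transients exponentially long in the volume. The discontinuous version of the model is exactly a directed percolation process. It has a single transition, strictly above the mean-field value, at which localized perturbations still die out. The transition persists, at a negative Lyapunov exponent, if the discontinuity is replaced by a branch of small width $\Delta$. For $\Delta\ge(2e-1)/e^2$, on the contrary, stable chaos is impossible.

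PACS numbers: 05.45.-a, 05.70.Ln, 64.60.ah

## 1. Introduction

Linear stability describes the fate of perturbations that are small everywhere. In an extended system this may be of little use, since a disturbance of order one can move into new regions faster than it is damped. Lattices of contracting maps provide the standard example: simulations show irregular transients whose length is exponential in the system size, although all Lyapunov exponents are negative [1,2]. The phenomenon is known as stable chaos [3].

To isolate its mechanism, Ginelli, Livi and Politi [4] replaced the difference between two trajectories with a stochastic field that diffuses, contracts by a factor $a$, and is occasionally amplified. A parameter $\Delta$ gives the width of the expanding branch of the underlying map. Their mean-field analysis predicts a self-sustained phase, and their simulations give exponents close to those of directed percolation (DP). They also pointed out that the absorbing state of such a continuous field is hard to identify.

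Under the name of random multiplier model, the same system became a reference for synchronization transitions. Ginelli, Livi, Politi and Torcini [5] obtained the DP field equation from it by coarse graining. They also found numerically that the threshold lies at a negative Lyapunov exponent for $\Delta\lesssim0.15$, and at a vanishing one for larger $\Delta$. Two-dimensional simulations are reported in Ref. [6]. To our knowledge, neither regime has been established rigorously.

In this paper we prove that both exist. The model and the results are stated in Sec. 2. In Sec. 3 we reduce survival to a condition on a finite box, following the scheme of Bezuidenhout and Grimmett [7,8]. That scheme relies on sites being exactly empty, which never happens here once the perturbation has reached them. A negative Lyapunov exponent turns out to be an adequate substitute.

Sec. 4 is devoted to $\Delta=0$, where we find an exact percolation representation and a dual particle system. Dualities of this form are familiar from population genetics [9]. The particle system is a space-time version of the frog model with death [10]; sharpness for a related frog model is proved in Ref. [11]. Our proof of sharpness adapts an exponential transformation used by Swart [12] for the contact process. The case $\Delta>0$ is examined in Sec. 5, and Sec. 6 lists what remains unproved, notably the values of the critical exponents. The block construction is carried out in two appendices.

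## 2. Generalities

Let $u_x(t)\in[0,1]$ be the amplitude on site $x\in\mathbb Z^d$, also written $u_z$ with $z=(x,t)$. The diffusion kernel $P$ gives weight $1-\varepsilon$ to the origin and $\varepsilon/2d$ to each neighbour, and $P_s$ is its $s$-th power. Throughout,
$$0<\varepsilon<1,\qquad 0<a<1,\qquad 0\le\Delta<1,\qquad q=a\Delta .$$
With $v_z=a\,(Pu(t-1))_x$ and independent variables $U_z$ uniform in $[0,1]$, the model of Ref. [4] reads
$$
u_z=\begin{cases}\min(1,v_z/q)&\text{if }U_z<q,\\ 1&\text{if }q\le U_z<v_z,\\ v_z&\text{otherwise.}\end{cases}\tag{1}
$$
Equivalently, $u_z=v_z/p$ with probability $p=\max(q,v_z)$, and $u_z=v_z$ otherwise. As in Ref. [4], the cases $\Delta=0$ and $\Delta>0$ are called the discontinuous and the continuous stochastic model (DSM and CSM). We call the second line of Eq. (1) a *kick*, and we say that a site is *active* if $u_z=1$.

We write $|x|$ for the maximum norm, $\|u\|=\sum_xu_x$, and $\langle\cdot\rangle$ for the ensemble average. The letters $c,C$ denote positive constants that may depend on the parameters.

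The solution is nondecreasing in $a$ and in the initial condition, and nonincreasing in each $U_z$. We can therefore use Harris' inequality [13]: events that are monotone in the same direction in independent variables are positively correlated.

Two order parameters will be considered. The first is the probability $\sigma$ that the single-site perturbation $u(0)=\delta_0$ *survives*, meaning that $\|u(t)\|$ does not tend to zero. It defines
$$a_c(\Delta)=\inf\{a:\sigma>0\},\qquad a_c=a_c(0).$$
The second is $m(t)=\langle u_0(t)\rangle$ for $u(0)\equiv1$, which decreases to a limit $\tilde m$. On a periodic lattice of side $L$, again with $u(0)\equiv1$, the absorption time $\tau$ is the first time at which the spatial average of $u$ falls below a threshold $\Gamma$.

We say that the system is *absorbing* if $m(t)\le Ce^{-ct}$. Since influence travels one site per step, this implies $\sigma=0$, and $\tau\le C\ln L$ with probability tending to one. We say that it is *chaotic* if, for some $c,\Gamma>0$,
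$$\langle u_x(t)\rangle\ge c\qquad\text{for } u(0)=\delta_0,\quad |x|\le ct,\tag{2}$$
$$\mathrm{Prob}\big(\tau\le e^{cL^d}\big)\le e^{-cL^d}\qquad\text{for large }L.\tag{3}$$
Eq. (2) implies $\sigma>0$ and $\tilde m>0$. The order of magnitude in Eq. (3) is optimal, because $n$ steps of pure contraction have probability at least $(1-a)^{nL^d}$.

With $\lambda$ the maximum Lyapunov exponent, defined in Eq. (6), our results are the following.

**(I)** *For any $\Delta$, if $\lambda<0$ and $\sigma>0$, the system is chaotic, and it remains so for all nearby values of $(a,\Delta)$. In particular, $\sigma=0$ at $a_c(\Delta)$ whenever $\lambda<0$ there.*

**(II)** *The active sites of the DSM form a directed percolation cluster, and $1/2<a_c<1$. The DSM is absorbing for all $a<a_c$, has $\sigma=0$ at $a_c$, and is chaotic for all $a>a_c$, where*
$$\sigma\ge1-(a_c/a)^{2(1-a_c)/a_c},\qquad \tilde m\ge1-(a_c/a)^2 .\tag{4}$$

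**(III)** *The CSM has $\sigma>0$ whenever $a(1-a\Delta/2)>a_c$, while*
$$\ln a\le\lambda\le\ln a+C_d\,(a\Delta)^{1/(d+2)},\tag{5}$$
*where $C_d$ depends only on $d$ and $C_1=2\cdot3^{1/3}$. For each $a<a_c$ the CSM is absorbing if $\Delta$ is small. Thus $a_c(\Delta)\to a_c$ as $\Delta\to0$, and each $a\in(a_c,1)$ gives chaos with $\lambda<0$ for small $\Delta$.*

**(IV)** *For $\Delta\ge\Delta_1=(2e-1)/e^2=0.6004\ldots$, the CSM is absorbing if $\lambda<0$, and has $\sigma,\tilde m>0$ if $\lambda>0$.*

## 3. The linearly stable case

### 3.1 Linear analysis

Infinitesimal perturbations obey $Z_z=M_z\,(PZ(t-1))_x$, where $M_z=1/\Delta$ if $U_z<q$ and $M_z=a$ otherwise. Let $Z_t$ be the value at the origin for $Z(0)\equiv1$. It is the partition function of a directed polymer, and the concentration and fractional-moment methods used below are standard in that context [14]. By Jensen's inequality $\langle\ln Z_t\rangle$ is superadditive, so that
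$$\lambda=\lim_{t\to\infty}\frac{\langle\ln Z_t\rangle}{t}=\sup_t\frac{\langle\ln Z_t\rangle}{t}.\tag{6}$$
In the DSM, $Z_t=a^t$ and $\lambda=\ln a$.

In the CSM, changing all multipliers at one time alters $\ln Z_t$ by at most $|\ln q|$. The bounded-difference inequality [15] then gives
$$\langle Z_t^\theta\rangle\le\exp\left[\theta\langle\ln Z_t\rangle+\theta^2t\,(\ln q)^2/8\right].\tag{7}$$
In both models, $\lambda<0$ therefore implies that for some $\theta\in(0,1)$
$$\langle\min(1,Z_t)\rangle\le\langle Z_t^\theta\rangle\le e^{-ct}.\tag{8}$$

The lower bound in Eq. (5) follows from $M_z\ge a$. For the upper bound, write $M_z\le a(1+q^{-1}\mathbf 1_{U_z<q})$, expand $Z_t$ over the expanding sites visited by a path, and take the square root term by term. Each such site contributes $q^{1/2}$ on average. A gap of $s\geq1$ steps between two of them contributes $\sum_xP_s(x)^{1/2}\le(2s+1)^{d/2}$. As the gaps add up to at most $t$, for any $\kappa>0$
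$$\langle Z_t^{1/2}\rangle\le2a^{t/2}e^{\kappa t}\sum_{k\ge0}\rho^k,\qquad \rho=q^{1/2}\sum_{s\ge1}(2s+1)^{d/2}e^{-\kappa s},$$
where the factor 2 accounts for the end point. Hence $\lambda\le\ln a+2\kappa$ whenever $\rho<1$. The sum defining $\rho$ is at most $C\kappa^{-(d+2)/2}$. For $d=1$ it is smaller than $\sqrt3\,\kappa^{-3/2}$, by $2s+1\le3s$ and the Schwarz inequality. This proves Eq. (5).

### 3.2 Nonlinear analysis

Assume $\lambda<0$, and consider two solutions $u\ge u'$ driven by the same noise. A *mismatch* is a site that is kicked in $u$ but not in $u'$, or a site at time zero where the two differ. At every other site with $t\geq 1$, Eq. (1) shows that $w=u-u'$ satisfies
$$w_z\le M_z\,(Pw(t-1))_x .\tag{9}$$

The cone of depth $r$ below $z=(x,t)$ consists of the sites $(y,s)$ with $t-r\le s<t$ and $|y-x|\le t-s$. If it contains no mismatch, iterating Eq. (9) bounds $v_z-v'_z$ by an average of $2d+1$ variables distributed as $Z_r$. Since $U_z$ is independent of the past, Eq. (8) gives
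$$\mathrm{Prob}\big(v'_z\le U_z<v_z\text{, and no mismatch in the cone of depth }r\big)\le Ce^{-cr}.\tag{10}$$

We shall also use processes *restricted* to a box, in which $u$ is set to zero outside the box. Eq. (10) holds for a restricted $u'$ if the cone lies in the box. For $u'\equiv0$ it holds whether or not $u$ is restricted, and it then says that an active site is unlikely to appear far from earlier kicks. Eqs. (8) and (9) also show that a localized perturbation can survive only through infinitely many kicks.

A *seed* centred at $x$ is a cube $x+[-n,n]^d$ on which $u>1/2$. For an integer $\ell$, start with $u=1/2$ on $[-n,n]^d$ and zero elsewhere, and restrict the process to $|x|\le2\ell$. We consider two moves:

- a *side move* succeeds if a seed centred in $[\ell/4,\ell]\times[0,\ell]^{d-1}$ is present at some time not larger than $H$;
- a *top move* succeeds if a seed centred in $[0,\ell]^d$ is present at some time in $[H/4,H]$.

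In App. A we deduce from Eq. (10) that, if $\sigma>0$, then for every $\delta>0$ there are $n,\ell,H$ such that
$$\text{each move succeeds with probability larger than }1-\delta.\tag{11}$$
In App. B we show that Eq. (11), for a value of $\delta$ that depends only on $d$, implies Eqs. (2) and (3), whatever the sign of $\lambda$.

The moves involve finitely many sites. Almost surely $U_z$ differs from $q$ and from $v_z$ at all of them, and the amplitudes are then continuous in $(a,\Delta)$ at the given parameter values. Since seeds are defined by a strict inequality, Fatou's lemma shows that Eq. (11) persists for nearby parameters. This proves (I).

## 4. The discontinuous case

### 4.1 Mapping onto directed percolation

Attach to each space-time site $z$ an independent random walk that runs backwards in time. At each step it stops with probability $1-a$, and otherwise moves according to $P$. Draw a bond to $z$ from every earlier site visited by this walk. The bonds entering different sites are independent, and their lengths have an exponential tail.

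Let $u(0)$ take only the values 0 and 1. Call a site *wet* if a directed path of bonds leads to it from an initially active site. Put $\hat u_z=1$ on wet sites. On the others, let $\hat u_z$ be the probability, given the wet set, that a fresh walk from $z$ visits a wet site.

Conditioning on its first step, a fresh walk from $z=(x,t)$ visits an earlier wet site with probability
$$\hat v_z=a\,(P\hat u(t-1))_x .$$
Given the past, the sites at time $t$ are thus wet independently with probabilities $\hat v_z$, and $\hat u_z=\hat v_z$ on those that are not. This is Eq. (1) with $q=0$. The active sites of the DSM therefore have exactly the law of the wet cluster, and the continuous field is the probability of hitting that cluster.

The representation identifies the absorbing state sought in Ref. [4]. It is reached at time $t$ when no bond leads from a wet site at a time up to $t$ to a later site. No threshold on the amplitude is involved.

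Reading the walks in their own direction of time gives a particle system, with occupation numbers $\eta_t(x)$. In one step, *each occupied site creates one additional particle, and then every particle independently dies with probability $1-a$ or jumps according to $P$.* Define
$$\psi(u,\eta)=\prod_x(1-u_x)^{\eta(x)},\qquad 0^0=1 .$$
For $k\ge1$, the conditional average of $(1-u_z)^k$ is $(1-v_z)^{k+1}$. Moreover,
$$1-v_z=1-a+a\sum_yP(y-x)\,[1-u_y(t-1)].$$
The first identity describes the birth and the second the motion. By iteration, for any $u(0)$ and any finite $\eta_0$,
$$\langle\psi(u(t),\eta_0)\rangle=\langle\psi(u(0),\eta_t)\rangle .\tag{12}$$
In particular, $m(t)$ is the probability that the dual process, started from one particle, is alive at time $t$.

### 4.2 The transition

We first compare two contraction factors $a<a'$. Define $\gamma>0$ by
$$a/a'=(1-e^{-\gamma})/\gamma .$$
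The right-hand side is at least $e^{-\gamma/2}$, so that $\gamma\ge2\ln(a'/a)$. Let $\mathcal T_a$ denote the average over one step at parameter $a$. Let $g$ be a function of finitely supported configurations which is nondecreasing in each amplitude and varies by at most $\gamma$ when one amplitude is changed. Then
$$\mathcal T_{a'}\,e^{-g}\le e^{-\mathcal T_a\,g}.\tag{13}$$

To see this, consider one site, and put $v'=va'/a$ and $D=g(1)-g(v)\in[0,\gamma]$. Concavity gives $v'(1-e^{-D})\ge vD$, whence
$$v'e^{-g(1)}+(1-v')e^{-g(v')}\le e^{-g(v)}\left[1-v'(1-e^{-D})\right]\le e^{-g(v)-vD}.$$
Averaging $g$ over one site preserves the hypotheses in the other variables, so Eq. (13) follows by induction over the sites.

At parameter $a$, let $F_k(u)$ be the mean of $\|u(k)\|$ for the initial condition $u$. Let $N_k$ be the mean number of dual particles at time $k$, starting from one particle. By Eq. (12), $F_k(\delta_0)$ is the mean number of occupied sites, and
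$$0\le\frac{\partial F_k}{\partial u_x}\le N_k,\qquad N_{k+1}=a\,[N_k+F_k(\delta_0)].\tag{14}$$
Fix $k,j$ and put $\bar N=\max(N_k,\dots,N_{k+j})$. Eq. (13) applies to each of the functions $\gamma F_{k+i}/\bar N$ with $0\le i\le j$. Iterating it, and using $F_k(u)\le\bar N\|u\|$, we find
$$F_{k+i}(\delta_0)\le\xi_i\bar N,\qquad \xi_i=-\gamma^{-1}\ln\big\langle e^{-\gamma\|u(i)\|}\big\rangle_{a'},$$
where the last average refers to $u(0)=\delta_0$ and parameter $a'$. The recursion in Eq. (14) then yields
$$N_{k+j}\le\Big(a^j+\sum_{i<j}a^{j-i}\xi_i\Big)\max(N_k,\dots,N_{k+j}).$$
The bracket does not depend on $k$, and $\limsup_i\xi_i\le-\gamma^{-1}\ln[1-\sigma(a')]$. Hence the bracket is smaller than one for large $j$, provided that
$$-\ln[1-\sigma(a')]<\gamma\,(1-a)/a .\tag{15}$$
In this case $N_k$ decays exponentially, and so does $m(k)\le N_k$.

For $a<a_c$ we can choose $a'\in(a,a_c)$, and Eq. (15) holds because $\sigma(a')=0$. The DSM is thus absorbing throughout $a<a_c$. For $a>a_c$, Eq. (15) must fail, and letting $a\downarrow a_c$ gives the first bound in Eq. (4). Since $\lambda=\ln a<0$, result (I) shows that the system is chaotic above $a_c$ and that $\sigma(a_c)=0$.

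Eq. (13) also holds for the dual process, for any $g$ that increases by an amount in $[0,\gamma]$ when a particle is added. Indeed, let $D$ be the gain in $g$ produced by one particle, with $D=0$ if it dies. The same concavity gives $\langle e^{-D}\rangle_{a'}\le1-\langle D\rangle_a$, and we can proceed particle by particle.

We apply this to the probability that the dual process lives for $k$ steps. It equals $1-\langle\psi(u(k),\eta)\rangle$ with $u(0)\equiv1$, so one more particle raises it by at most $m(k)$. As $m$ is nonincreasing, we may multiply by $\gamma/m_a(k)$ and iterate $j$ times, obtaining
$$1-m_{a'}(j)\le\exp\left[-\gamma\,m_a(k+j)/m_a(k)\right].$$
For $a>a_c$ the ratio tends to one as $k\to\infty$. Letting $j\to\infty$ and $a\downarrow a_c$ gives the second bound in Eq. (4).

It remains to locate $a_c$. Let $S=\sum_xP(x)^2$. We have $\langle u_z\rangle=\langle2v_z-v_z^2\rangle$, and hence $\langle u_z^2\rangle\ge\langle v_z\rangle\ge\langle u_z\rangle/2$. Dropping the cross terms in $v_z^2$ gives
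$$m(t+1)\le(2a-Sa^2/2)\,m(t).$$
It follows that $a_c\ge(2-\sqrt{4-2S})/S$, which exceeds the mean-field value $1/2$. For $d=1$ and $\varepsilon=2/3$ the bound is $6-\sqrt{30}=0.522\ldots$, while the numerical estimate is $0.6063$ [5]. The inequality $a_c<1$ is proved at the end of App. B, and completes (II).

## 5. The continuous case

The conditional mean of $u_z$ is $(2-p)v_z\le(2-q)v_z$. Therefore
$$m(t+1)\le2b\,m(t),\qquad b=a(1-a\Delta/2),\tag{16}$$
and the CSM is absorbing for $b<1/2$, which is the mean-field threshold of Ref. [4].

### 5.1 Narrow expanding branch

The same parameter $b$ gives a bound in the opposite direction. Put $\bar v=(1-q/2)v_z$. Examining the cases $v_z\le q$ and $v_z>q$, we find that the conditional mean of $1-u_z$ is at most $(1-\bar v)^2$. Since $u_z\ge\bar v$, the conditional mean of $(1-u_z)^k$ is at most $(1-\bar v)^{k+1}$ for all $k\ge1$.

Eq. (12) thus holds with "$\le$" if the dual process is run at parameter $b$. Taking one particle, we obtain for any initial condition
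$$\langle u_x(t)\rangle_{a,\Delta}\ge\langle u_x(t)\rangle_{b,0}.$$
By (II) and Eq. (2), $\sigma>0$ whenever $b>a_c$.

Now fix $a<a_c$. Take $T$ large, $h=T^{-2d-4}$ and $q\le h$, and consider the block $Q=\{|x|\le2T,\ 1\le t\le T\}$. We need three functions of the noise in $Q$:

- $E$ is the event that $U_z<h$ for some $z\in Q$;
- $Y$ is the product of $1/U_z$ over those sites;
- $D$ is the maximum over $|x|\le T$, at time $T$, of the DSM started from $u\equiv1$.

If $u_x(0)\le s$ for $|x|\le2T$, we claim that
$$\max_{|x|\le T}u_x(T)\le Gs,\qquad G=(D+\mathbf 1_EY)/h .\tag{17}$$
First, the left-hand side never exceeds $sY/h$. This is trivial if $sY>h$. Otherwise, by induction in time, all relevant $v_z$ are at most $h$, because an amplification then requires $U_z<p\le h$ and has factor $1/p<1/U_z$. Second, outside $E$ the two models follow the same rule in $Q$. The left-hand side is then at most $a^Ts\le Ds$ if $s\le h$, and at most $D\le Ds/h$ if $s>h$. This proves Eq. (17).

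With $m(T)$ referring to the DSM,
$$\langle G^{1/4}\rangle\le\left[\frac{(2T+1)^dm(T)}{h}\right]^{1/4}+h^{-1/4}\Big[\big(1-h+\tfrac43h^{3/4}\big)^{|Q|}-(1-h)^{|Q|}\Big].$$
The first term vanishes as $T\to\infty$ by (II), and the second is $O(|Q|h^{1/2})=O(1/T)$. We fix $T$ so that $2^d\langle G^{1/4}\rangle\le1/2$.

The base of $Q$ is covered by $2^d$ cubes of radius $T$, and $G$ is independent of the past. The average of $\max_{|x|\le T}u_x^{1/4}$ is therefore at least halved every $T$ steps. The CSM is absorbing for $a\Delta\le h$, which completes (III).

### 5.2 Wide expanding branch

The mean logarithmic multiplier of a finite perturbation is $\ln a-p\ln p$. For $q\ge1/e$ it is largest at infinitesimal amplitudes. According to the criterion proposed by Cencini and Torcini [16], linear effects should then prevail. We shall prove that
$$\langle u_0(t)^\theta\rangle\le\langle Z_t^\theta\rangle\qquad\text{for }q\ge1/e,\quad0<\theta\le1 .\tag{18}$$

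Let $X_r$ equal $rv$ with probability $1/r$, and $v$ otherwise. The true update is $X_{1/p}$ and the linear one is $X_{1/q}$, with $1\le1/p\le1/q\le e$. For $A\ge0$ and $Bv>0$,
$$\langle(A+BX_r)^\theta\rangle=(A+Bv)^\theta\Big[1+\frac{y^\theta-1}{r}\Big],\qquad y=1+\beta(r-1),\quad\beta=\frac{Bv}{A+Bv}.$$
Using $1-y^{-\theta}\le\theta\ln y$, we get
$$\frac{d}{dr}\,\frac{y^\theta-1}{r}\ge\frac{\theta y^{\theta-1}}{r^2}\,(\beta r-y\ln y).$$
By convexity, $y\ln y\le\beta r\ln r$, which is at most $\beta r$ for $r\le e$. Replacing a true update with a linear one therefore cannot decrease this average.

Now evolve with the true rule up to time $s$ and with the linear rule afterwards. The value at $(0,t)$ is a linear combination of the $u_x(s)$, with nonnegative coefficients that are independent of the noise up to time $s$. We can thus replace the updates at time $s$ one site at a time. Doing so for $s=t,\dots,1$ proves Eq. (18).

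Suppose that $\Delta\ge\Delta_1$ and $\lambda<0$. If $q\ge1/e$, Eqs. (8) and (18) give $m(t)\le e^{-ct}$. If $q<1/e$, then $2b=q(2-q)/\Delta<\Delta_1/\Delta\le1$, and Eq. (16) applies. The system is absorbing in both cases.

Finally, suppose that $\lambda>0$. Write $Z_t=\sum_yG_t(y,0)$, where $G_t(y,x)$ is the linear propagator from $y$ to $x$. Eq. (7) holds for each nonzero term, so that
$$\langle\ln Z_t\rangle\le\max_y\langle\ln G_t(y,0)\rangle+O(\sqrt{t\ln t}).$$
The maximum is positive for large $t$. Going from 0 to $y$ and back, and using reflection symmetry, we obtain $\langle\ln G_T(0,0)\rangle>0$ with $T=2t$.

A perturbation not exceeding $\Delta^T$ evolves linearly for $T$ steps. By monotonicity, $\chi_j=\ln u_0(jT)$ satisfies
$$\chi_j\ge\min(\chi_{j-1},T\ln\Delta)+Y_j,$$
where the $Y_j$ are independent copies of $\ln G_T(0,0)$. For $u(0)=\delta_0$ this gives
$$\chi_j\ge T\ln\Delta+\min_{1\le k\le j}(Y_k+\dots+Y_j).$$
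In distribution, the minimum is bounded below by the infimum of a random walk with positive drift, which is almost surely finite. Hence $\langle u_0(jT)\rangle\ge c$, so that $\sigma,\tilde m>0$. This proves (IV).

## 6. Open problems and conclusions

The self-sustained phase predicted in Ref. [4] exists in every dimension. Whenever a localized perturbation survives at a negative Lyapunov exponent, it spreads ballistically and the transients are exponential in the volume. Both regimes of the numerical phase diagram of Ref. [5] are present, one at small and one at large $\Delta$.

The mapping of Sec. 4 is an identity between processes, but it does not prove that the exponents equal those of nearest-neighbour DP. It reduces that question to universality among directed percolation models with exponentially decaying bonds. We have shown that $\sigma$ vanishes at $a_c$, but not that $\tilde m$ does, and our upper bound on $a_c$ is not quantitative.

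For the CSM with $\Delta<\Delta_1$, we have not proved exponential absorption all the way up to $a_c(\Delta)$. Nor do we know that a single value of $\Delta$ separates the two regimes, and $\Delta_1$ is well above the numerical estimate. Finally, all results concern the stochastic model, whose relation to deterministic map lattices rests on the arguments of Refs. [4,5].

## Appendix A. Derivation of the finite-size condition

We assume $\lambda<0$ and $\sigma>0$, and prove Eq. (11).

**Creation of seeds.** For each $n\geq1$ there are $t_0$ and $U_*>0$ with the following property. If $u_z\ge1/2$, and all noise variables in the forward cone of $z$ of depth $t_0$ are below $U_*$, then $t_0$ steps later $u=1$ on the cube of radius $n$ around $z$. We then say that $z$ *sprouts*. This has a probability $\pi>0$, independently of the past.

For $\Delta=0$ the property holds because, for small $U_*$, every site with $u\ge1/2$ causes a kick at itself and at its neighbours. For $\Delta>0$ take $U_*=q$, so that the rule becomes $u\mapsto\min(1,Pu/\Delta)$. Choose $s$ such that $\Delta^s\le\min(1/2,P_s(x))$ for $|x|\le1$. Since $\Delta^s\delta_0$ is mapped to $P_s$ in $s$ steps, the region where $u\ge\Delta^s$ gains one unit of radius every $s$ steps. Once its radius is $n+s$, another $s$ steps give $u=1$ on the required cube.

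In particular, $\delta_x/2$ survives with positive probability. By ergodicity under spatial translations, the survival probability of a seed tends to one as $n\to\infty$.

**Cost of a displacement.** For every $\mu>0$ there are $c,C$ such that, for all $R\geq1$, an active site with $|x|\le R$ produces a kick with $|x|>R$ within $CR$ steps with probability at least
$$c\,e^{-\mu R/2}.\tag{A1}$$
To prove this, take a seed of radius $n'$ that dies with probability less than $\zeta^2$. If it survives there are infinitely many kicks, and almost surely one of them sprouts into a cube of radius $n'+1$. That cube contains a seed whose centre has $x_1\ne0$. By Harris' inequality and reflection symmetry, a seed with $x_1\ge1$ appears with probability larger than $1-\zeta$. The same is true within some finite time.

We now sprout the given site, repeat this displacement $2R+1$ times, sprout again, and require a kick at the centre. The probability is at least $c(1-\zeta)^{2R+1}$, which gives (A1) for small $\zeta$.

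**Choice of scales.** Fix a small $\delta_1$. Choose $n$ so that a seed dies with probability less than $\delta_1^2$, and then $K_0$ so that $(1-\pi)^{K_0}\le\delta_1$. For large even $R$ put
$$K=4(K_0t_0+1),\qquad r=\lfloor R/K\rfloor,\qquad T_*=\lfloor e^{\mu R}\rfloor,$$
where $\mu=c/2K$ and $c$ is the rate in Eq. (10). Let $u$ start from amplitude $1/2$ on $[-n,n]^d$, and let $u'$ be the same process restricted to $|x|\le2R$. For $T\le T_*$ define two monotone events:

- $A_T$: $u'$ has an active site at some time $t\ge T$;
- $B_T$: $u'$ has an active site with $|x|>R$ at some time $t\le T$.

The next three statements hold with probability $1-o(1)$ as $R\to\infty$, uniformly in $T\le T_*$.

(i) *There is no mismatch between $u$ and $u'$ as long as all earlier active sites of $u'$ lie in $Q=\{|x|\le R,\ 0\le t\le T\}$.*

Otherwise, let $z$ be an earliest mismatch. All earlier kicks of $u$ then lie in $Q$. If $z$ is within distance $R/2$ of $Q$, apply Eq. (10) to the pair $(u,u')$ with depth $R/2$. If it is at distance $D>R/2$, apply it to the pair $(u,0)$ with depth $D-1$. The sum over $z$ is at most $C(T_*+R)R^de^{-cR/2}=o(1)$.

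(ii) *Each active site $(x,t)$ of $u'$ has a kick of $u'$, or a site of the initial cube, in its cone of depth $\max(r,t-T_*)$.*

By Eq. (10) for the pair $(u',0)$, this fails with probability at most $C(T_*+r)R^de^{-cr}=o(1)$. It follows that $A_T$ and $B_T$, when they occur, are realized by chains of active sites that start at the initial cube and advance by at most $r$ in space and in time.

(iii) *If $A_{T_*}$ occurs, so does $B_{T_*}$.*

Otherwise, by (i) and (ii), up to time $T_*$ the process $u$ has no kick with $|x|>R$, but has an active site with $|x|\le R$ in every window of $r$ steps. This provides at least $cT_*/R$ successive trials, each of which succeeds with conditional probability at least (A1). They all fail with probability at most $\exp(-ce^{\mu R/2}/R)=o(1)$.

**Choice of the time.** If neither $A_T$ nor $B_T$ occurs, (i) shows that $u$ has finitely many kicks and dies. Thus, for large $R$, Harris' inequality gives
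$$\mathrm{Prob}(A_T^c)\,\mathrm{Prob}(B_T^c)\le\mathrm{Prob}(A_T^c\cap B_T^c)\le\delta_1^2 .\tag{A2}$$
Let $T$ be the largest integer not exceeding $T_*$ such that $\mathrm{Prob}(A_T^c)\le\delta_1$. Since $B_{R/2}$ is impossible, Eq. (A2) implies $T\ge R/2$. If $T<T_*$, Eq. (A2) gives $\mathrm{Prob}(B_{T+1}^c)\le\delta_1$. If $T=T_*$, statement (iii) gives $\mathrm{Prob}(B_T^c)\le2\delta_1$.

**From active sites to seeds.** A chain realizing the event $B$ has at least $K_0t_0$ active sites, at distinct times, in the region $\{|x|>R/2,\ t\le T+1\}$. A chain realizing $A_T$ has as many in the region $\{T/2\le t\le T\}$. In either region, select active sites of $u'$ successively, each time taking an earliest one that comes at least $t_0$ steps after the previous one. The probability of selecting $K_0$ sites none of which sprouts is at most $\delta_1$.

Put $\ell=2R$ and $H=2T$, and consider the process restricted to $|x|\le2\ell$. For large $R$, each of the following events has probability at least $1-4\delta_1$:

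- a seed with $\ell/4<|x|\le\ell$ is present by time $H$;
- a seed with $|x|\le\ell$ is present at a time in $[H/4,H]$.

Each event is contained in the union of at most $d2^d$ images of the corresponding move under lattice symmetries. By Harris' inequality, each move fails with probability at most $(4\delta_1)^{1/(d2^d)}$. For small $\delta_1$ this is Eq. (11).

## Appendix B. From the finite-size condition to chaos

For $i\in\mathbb Z^d$ let $I_i=\ell i+[-\ell,\ell]^d$ and $J_i=\ell i+[-4\ell,4\ell]^d$. Call a configuration *$i$-good* if the process started from it and restricted to $J_i$ shows, with probability at least $1-\sqrt\delta$, a seed centred in $I_i$ at some time in $[0,H]$. This property is increasing in the configuration.

**Steering.** Start from an $i$-good configuration, and let $i'$ be a neighbour of $i$. Wait for the seed, discard the rest of the field, and continue with the process restricted to $J_{i'}$. We orient every move so that each coordinate of the displacement points towards $\ell i'$. A coordinate within $\ell$ of its target then stays so, and all moves take place inside $J_{i'}$.

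At most four side moves bring the seed into $I_{i'}$, by time $5H$. At most twenty top moves then bring the time into $[5H,6H]$. The sequence fails with probability at most $24\delta$. By Markov's inequality, the configuration at time $5H$ is $i'$-good with overall probability at least $1-25\sqrt\delta$.

**Comparison with percolation.** Take a self-avoiding path $(i_k)$ in $\mathbb Z^d$. Declare $(k,j)$ open if the configuration at time $5Hj$ is not $i_k$-good, or if the above construction succeeds towards both $i_{k-1}$ and $i_{k+1}$. Given the past, each site of row $j$ is open with probability at least $1-50\sqrt\delta$, and shares noise variables with at most $21^d$ others.

By the theorem of Liggett, Schonmann and Stacey [17], such a field dominates independent sites with a density that tends to one as $\delta\to0$. Applying this row by row, we find that goodness propagates along the open paths of an independent oriented site percolation on $\{k+j\text{ even}\}$.

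At densities close to one, the standard contour estimates for this percolation [18] give two facts:

- if $|k|\le j/2$, the site $(k,j)$ is reached from the origin with probability at least $1/2$;
- in a strip of width $W$, fewer than $W/20$ sites of row $j$ are reached from the bottom row with probability at most $C(j+1)e^{-cW}$.

We fix $\delta<1/4$ so that both apply.

**Spreading and lifetime.** There is an $\alpha>0$ such that every $i$-good configuration has $u\ge\alpha$ somewhere in $J_i$. Indeed, if all amplitudes are sufficiently small, a kick within $H$ steps has probability below $1/2$, and no seed can form without one.

Starting from $\delta_0$, the configuration at time $t_0$ is $0$-good with probability at least $\pi$. Given $x$, choose $i$ with $x\in I_i$, and a path that joins 0 to $i$ in the minimal number $k$ of steps. Choose $j$ of the same parity as $k$ such that
$$5d\ell\le t-t_0-5Hj\le5d\ell+10H .$$
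If $|x|\le ct$ with $c$ small and $t$ large, then $k\le j/2$. With probability at least $\pi/2$, the configuration at time $t_0+5Hj$ is $i$-good, and diffusion alone carries a fixed fraction of $\alpha$ to $(x,t)$. This proves Eq. (2), the bounded values of $t$ being covered by decreasing $c$.

On the periodic lattice, take a path through $W\ge cL^d$ blocks that fit in the fundamental cube. Initially all of them are good. Except with probability $C(j+1)e^{-cW}$, the spatial average at time $5Hj$ exceeds a constant $\Gamma_0$. This average decreases by at most a factor $a$ per step. Summing over $j$ gives Eq. (3), with $\Gamma=a^{5H}\Gamma_0$.

**Proof that $a_c<1$.** The steering and the comparison use only monotonicity, symmetry and locality. They apply to the dual process of Sec. 4, with a single particle as seed. To make that process monotone, attach to each space-time site a list of independent death or jump instructions, and let $k\ge1$ particles on the site execute the first $k+1$.

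At $a=1$ there are no deaths, and we can follow a tagged particle forever. At step $t$ it takes, of the first two instructions, the one that moves coordinate number $t\bmod d$ further in the direction of $\ell/2$, choosing the first in case of a tie. Each coordinate then has a fixed drift towards $\ell/2$ at one step out of $d$, and no drift at the others.

With $H=\ell^2$, the particle stays in $|x|\le2\ell$ and ends in $[\ell/4,\ell]^d$ with probability tending to one as $\ell\to\infty$. Hence Eq. (11) holds for the dual process at $a=1$. The probabilities of the moves are polynomials in $a$, so it also holds for some $a<1$. There the dual process survives and $\tilde m>0$. By Sec. 4.2, $a_c\le a<1$.
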